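\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\dimH}{\dim_H}
\newcommand{\lh}{\underline h}

\begin{document}

\title[A variational principle beyond amenable groups]{A Conditional Variational Principle for spherical averages on non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated non-amenable group with property A, let $X\subset\cA^G$ be a subshift with the specification property, and let $\varphi:X\to\R^d$ be continuous. We prove a variational formula for the Hausdorff dimension of the sets
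\[
\Big\{x\in X:\lim_{n\to\infty}\frac1{|S_n|}\sum_{g\in S_n}\varphi(g^{-1}x)=\alpha\Big\},
\]
where $S_n$ is the sphere of radius $n$ in $G$. Invariant measures do not give the right answer. For hyperbolic groups their place is taken by conformal measures, and for free groups by stationary measures. As an application, we extend Bowen's formula for the set of generic points to every stationary measure on such a subshift over a free group.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group, with spheres $S_n$ and balls $B_n$ in a word metric, and let $X\subset\cA^G$ be a subshift over a finite alphabet. A continuous function $\varphi:X\to\R^d$ splits $X$ into the level sets
\[
X(\varphi,\alpha)=\Big\{x\in X:\lim_{n\to\infty}\frac1{|S_n|}\sum_{g\in S_n}\varphi(g^{-1}x)=\alpha\Big\}
\]
and the set $\widehat X(\varphi)$ on which these averages diverge. We find the Hausdorff dimension of each piece when $G$ is non-amenable and has property A, and $X$ has specification. The metric is the one in which a cylinder over $B_n$ has size $e^{-|B_n|}$, so that dimension is the analogue of Bowen's entropy for non-compact sets.

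Our main result (Theorem \ref{main}) takes its simplest form for a free group with its standard generators (Theorem \ref{free}):
\begin{equation}\label{intro}
\dimH X(\varphi,\alpha)=\max\Big\{h(\nu):\nu\text{ is stationary and }\int\varphi\,d\nu=\alpha\Big\}.
\end{equation}
Here stationarity refers to the simple random walk, and $h(\nu)$ is the limit of the entropy per site of $\nu$ on $B_n$, which we show exists. One cannot restrict (\ref{intro}) to invariant measures. In \S\ref{example} we give a function which has the same integral for all invariant measures, but whose level sets have positive dimension for a whole interval of values. For an arbitrary non-elementary hyperbolic group, with any finite generating set, we obtain a formula of the same kind in terms of conformal measures (Theorem \ref{hyp}).

For Birkhoff averages of a single map, the formula with invariant measures is known as the conditional variational principle. Bowen \cite{Bo} computed the entropy of the generic points of an ergodic measure. Barreira and Saussol \cite{BS} treated level sets for hyperbolic systems, Takens and Verbitskiy \cite{TV} treated maps with specification, and Pfister and Sullivan \cite{PfS} weakened that hypothesis. Results on generic points have been carried over to amenable groups and suitable F{\o}lner sequences by Zheng and Chen \cite{ZC} and Zhang \cite{Zh}.

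For free groups, the almost everywhere behaviour of spherical averages is described by the theorems of Nevo and Stein \cite{NS} and Bufetov \cite{Bu}. Much less is known about the exceptional points. Entropy per site on the balls of a tree was studied by Berger and Ye \cite{BY} for automorphism invariant random fields, and by Petersen and Salama \cite{PeS} for tree-shifts. The closest work to ours is that of Ban, Lai and Wu \cite{BLW}. They prove a Cram\'er theorem for Markov chains indexed by a rooted tree, and compute the Hausdorff dimension of irreducible tree-shifts defined by a single transition matrix. Measures of maximal entropy for Markov tree-shifts are studied in \cite{MT}. These arguments use the tree and the Markov property. We know of no earlier conditional variational principle for general continuous functions on a non-amenable group, even for the full shift over a free group.

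The lower bound uses the scheme of \cite{TV} and \cite{Th}: glue finite blocks by specification, put a product measure on the result, and apply a mass distribution principle. For a single map the blocks are glued one after another. The analogue here would be to glue along spheres, and this fails, since a gap of even one sphere occupies a definite proportion of the ball and destroys convergence. We use property A to cut $G$ into finite tiles whose boundaries are staggered, so that they occupy a vanishing proportion of \emph{every} large sphere. The idea of recovering amenability from the boundary of the group also underlies the work of Bowen and Nevo \cite{BN} and of Nevo and Pogorzelski \cite{NP}.

Definitions are collected in \S\ref{prelim}, and \S\ref{results} contains the general theorem and its proof. Hyperbolic groups are the subject of \S\ref{sechyp}. In \S\ref{secfree} we turn to free groups, prove (\ref{intro}) and Bowen's formula, and compute the spectrum of functions of finite range.

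\section{Preliminaries}\label{prelim}

Throughout, $G$ is a non-amenable group with a finite symmetric generating set $\Sigma$, word length $|g|$ and metric $d(g,h)=|g^{-1}h|$. Put $s_n=|S_n|$ and $v_n=|B_n|$. By non-amenability there is $c>0$ with $v_n\ge(1+c)v_{n-1}$ for all $n\geq1$. Hence
\begin{equation}\label{growth}
v_n\ge(1+c)^n,\qquad s_n\ge\frac{c}{1+c}\,v_n,\qquad s_{n-i}\le(1+c)^{-i}v_n .
\end{equation}
In particular, averages over balls converge if and only if averages over spheres do, and the limits agree. Our results therefore apply to both.

The group acts on $\cA^G$ by $(g^{-1}x)(h)=x(gh)$. A subshift $X$ is a non-empty closed invariant subset. We write $\cM(X)$ for the space of \emph{all} Borel probability measures on $X$, with the weak$^*$ topology. For a finite set $F\subset G$, we let $H_\mu(F)$ be the Shannon entropy of $x|_F$ under $\mu$, and $H_\mu(g\mid F)$ the conditional entropy of $x(g)$ given $x|_F$. We let $\|\mu-\mu'\|_F$ be the $\ell^1$ distance between the marginals on $\cA^F$.

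\subsection{Definition of the dimension}
The distance between distinct points $x,y\in X$ is $e^{-v_n}$, where $n\ge-1$ is the largest integer with $x|_{B_n}=y|_{B_n}$, and $v_{-1}=0$. This is an ultrametric. For $\beta>0$, the $\beta$-dimensional Hausdorff measure of $Z\subset X$ is
\[
\lim_{N\to\infty}\ \inf\sum_i e^{-\beta v_{n_i}},
\]
where the infimum is over countable covers of $Z$ by cylinders over balls $B_{n_i}$ with $n_i\ge N$. The full shift has dimension $\log|\cA|$. We use Frostman's lemma, in the form valid for compact metric spaces \cite{Ho}.

\begin{proposition}\label{frostman}
If $Z\subset X$ is Borel and $\dimH Z>\beta>0$, there are $\theta\in\cM(X)$ and $C>0$ such that $\theta(Z)=1$ and every cylinder over $B_n$ has measure at most $Ce^{-\beta v_n}$.
\end{proposition}

\subsection{The specification property and property A}
\begin{definition}
A subshift $X$ has the specification property (or is strongly irreducible) if there is an integer $r\ge0$ with the following property. Whenever $F,F'\subset G$ are finite, $d(F,F')>r$ and $x,x'\in X$, some point of $X$ agrees with $x$ on $F$ and with $x'$ on $F'$.
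\end{definition}

Examples are full shifts, the hard-core shift, and the proper colourings of the Cayley graph with more than $|\Sigma|$ colours.

\begin{definition}
The group $G$ has property A if for every $\varepsilon>0$ there are $R$ and probability vectors $(p_g)_{g\in G}$ on $G$ such that $p_g$ is supported on $gB_R$ and $\|p_g-p_h\|_1\le\varepsilon$ whenever $d(g,h)=1$.
\end{definition}

This property is due to Yu \cite{Yu}; the formulation above is from \cite{HR}. It holds for groups of finite asymptotic dimension \cite{HR}, hence for hyperbolic groups \cite{Ro}, and for all finitely generated linear groups \cite{GHW}.

\subsection{The multifractal spectrum of spherical averages}
For $x\in X$ and $\theta\in\cM(X)$, set
\[
\cE_n(x)=\frac1{s_n}\sum_{g\in S_n}\delta_{g^{-1}x},\qquad \cE_n(\theta)=\frac1{s_n}\sum_{g\in S_n}g^{-1}\theta .
\]
Let $\cK\subset\cM(X)$ be closed and convex. We denote by $X(\cK)$ the Borel set of points $x$ for which all limit points of $\cE_n(x)$ lie in $\cK$. Taking $\cK=\{\mu:\int\varphi\,d\mu=\alpha\}$ gives $X(\varphi,\alpha)$. Taking $\cK=\{\nu\}$ gives the set $\mathrm{Gen}(\nu)$ of generic points of $\nu$. We call $\theta\in\cM(X)$ \emph{$\cK$-admissible} if all limit points of $\cE_n(\theta)$ lie in $\cK$, and we define
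\[
\lh(\theta)=\liminf_{n\to\infty}\frac{H_\theta(B_n)}{v_n}.
\]

We localise entropy by means of a random order, a device of Kieffer \cite{Ki}. Let $(U_g)_{g\in G}$ be independent and uniform on $[0,1]$. Write $h\prec g$ if $|h|<|g|$, or if $|h|=|g|$ and $U_h<U_g$. The chain rule gives, for finite $F$,
\begin{equation}\label{chain}
H_\mu(F)=\sum_{g\in F}\E_U\, H_\mu\big(g\mid\{h\in F:h\prec g\}\big).
\end{equation}
Define
\[
I^k_g(\mu)=\E_U\, H_\mu\big(g\mid\{h\in gB_k:h\prec g\}\big).
\]
This lies in $[0,\log|\cA|]$ and is non-increasing in $k$. For fixed $k$ it is a uniformly continuous function of the marginal of $\mu$ on $gB_k$, with a modulus independent of $g$. Applying (\ref{chain}) to $B_n$ and $B_{n-1}$, we obtain
\begin{equation}\label{increment}
H_\mu(B_n)-H_\mu(B_{n-1})\le\sum_{g\in S_n}I^k_g(\mu)\qquad\text{for all }k\text{ and }n,
\end{equation}
where $H_\mu(B_{-1})=0$.

\section{Results}\label{results}

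\begin{theorem}\label{main}
Let $G$ be a finitely generated non-amenable group with property A, let $X\subset\cA^G$ be a subshift with specification, and let $\cK\subset\cM(X)$ be closed and convex. Then $X(\cK)$ is non-empty if and only if there is a $\cK$-admissible measure, and in that case
\[
\dimH X(\cK)=\sup\{\lh(\theta):\theta\text{ is }\cK\text{-admissible}\}.
\]
\end{theorem}

Thus a constraint which holds only in expectation can be imposed pointwise, at all large radii, with no loss of entropy.

\begin{corollary}\label{cor}
Under these hypotheses, let $\varphi:X\to\R^d$ be continuous. The set of $\alpha$ with $X(\varphi,\alpha)\ne\emptyset$ is convex, and $\alpha\mapsto\dimH X(\varphi,\alpha)$ is concave on it. The set $\widehat X(\varphi)$ is either empty or has the same dimension as $X$.
\end{corollary}

\subsection{Upper bound on $\dimH X(\cK)$}
If $x\in X(\cK)$, then $\delta_x$ is admissible. This settles the case of dimension zero. Suppose that $0<\beta<\dimH X(\cK)$, and take $\theta$ from Proposition \ref{frostman}. Then $H_\theta(B_n)\ge\beta v_n-\log C$, so $\lh(\theta)\ge\beta$. For every continuous $f:X\to\R$, Fatou's lemma gives
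\[
\limsup_n\int f\,d\cE_n(\theta)\le\int\Big(\limsup_n\int f\,d\cE_n(x)\Big)d\theta(x)\le\max_{\mu\in\cK}\int f\,d\mu .
\]
As $\cK$ is closed and convex, the Hahn--Banach theorem shows that $\theta$ is admissible.

\subsection{Lower bound on $\dimH X(\cK)$}
For use in \S\ref{sechyp}, we allow the measure to vary slowly from place to place.

\begin{definition}
A family $(\mu_g)_{g\in G}$ in $\cM(X)$ is coherent if, for every $k$,
\[
\lim_{n\to\infty}\frac1{s_n}\sum_{g\in S_n}\max_{h\in gB_k}\|\mu_g-\mu_h\|_{gB_k}=0 .
\]
\end{definition}

\begin{proposition}\label{glue}
Let $G$ and $X$ be as in Theorem \ref{main}, and let $(\mu_g)$ be coherent. Let $Y$ be the set of $x\in X$ such that
\[
\cE_n(x)-\frac1{s_n}\sum_{g\in S_n}g^{-1}\mu_g\to0
\]
in the weak$^*$ topology. Then $Y$ is non-empty, and
\[
\dimH Y\ge I:=\inf_k\ \liminf_{n\to\infty}\frac1{v_n}\sum_{g\in B_n}I^k_g(\mu_g).
\]
\end{proposition}

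We first deduce the results above. Apply the proposition to the constant family $\mu_g=\theta$. By (\ref{increment}) we have $I\ge\lh(\theta)$. So for every $\theta\in\cM(X)$,
\begin{equation}\label{track}
\{x:\cE_n(x)-\cE_n(\theta)\to0\}\text{ is non-empty and has dimension at least }\lh(\theta).
\end{equation}
When $\theta$ is admissible, this set lies in $X(\cK)$. This proves Theorem \ref{main}.

The first two assertions of Corollary \ref{cor} hold because $\cE_n$ is affine and $\lh$ is concave. For the last, let $x\in\widehat X(\varphi)$ and $\theta\in\cM(X)$, and put $\theta_\varepsilon=(1-\varepsilon)\theta+\varepsilon\delta_x$. The sequence $\int\varphi\,d\cE_n(\theta_\varepsilon)$ converges for at most one $\varepsilon\in(0,1)$, since otherwise $\int\varphi\,d\cE_n(x)$ would converge. By (\ref{track}), $\dimH\widehat X(\varphi)\ge(1-\varepsilon)\lh(\theta)$ for all other $\varepsilon$. Finally $\sup_\theta\lh(\theta)=\dimH X$, by Theorem \ref{main} with $\cK=\cM(X)$.

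The rest of this section proves Proposition \ref{glue}.

\subsection{Construction of the tiles}
The relation between property A and random partitions with small boundary is known; see \cite{El}. We need a single partition which is good on all large spheres at once. We obtain it by correlated sampling \cite{KT}, in the form with exponential clocks \cite{BNS}. Given a partition of $G$, let $T(g)$ denote the tile containing $g$.

\begin{lemma}\label{tiles}
Let $\omega:\Z_{\ge0}\to\Z_{\ge0}$ be non-decreasing and unbounded, with $v_{\omega(n)}\le n+1$. There is a partition of $G$ such that
\begin{enumerate}
\item[(a)] $T(g)\subset gB_{\omega(|g|)}$ for all $g$;
\item[(b)] for every $k$, the proportion of $g\in S_n$ with $gB_k\not\subset T(g)$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ take vectors $(p^j_g)$ given by property A with $\varepsilon=1/j$ and radius $R_j$, where $R_j$ increases with $j$. Put $p^0_g=\delta_g$. Choose $N_0<N_1<\cdots$ with
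\[
N_{j+1}-N_j\to\infty,\qquad N_j\ge4R_{j+1},\qquad \omega(\lfloor N_j/2\rfloor)\ge2R_{j+1}.
\]
Set $p_g=p^0_g$ for $|g|\le N_0$. For $N_j\le|g|\le N_{j+1}$, set
\[
p_g=(1-\tau)p^j_g+\tau p^{j+1}_g,\qquad\tau=\frac{|g|-N_j}{N_{j+1}-N_j}.
\]
Then $\|p_g-p_h\|_1\to0$ as $|g|\to\infty$, uniformly over neighbours $h$ of $g$. The vector $p_g$ is supported on $gB_{R(|g|)}$, where $R(n)=0$ for $n\le N_0$ and $R(n)=R_{j+1}$ for $N_j<n\le N_{j+1}$. By our choices, $R(n)\le n/4$ and $2R(2n)\le\omega(n)$.

Let $(e_a)_{a\in G}$ be independent exponential variables of mean one. Let $a(g)$ be the point of the support of $p_g$ which minimises $e_a/p_g(a)$; it is almost surely unique. The tiles are the level sets of $g\mapsto a(g)$. If $a(g)=a(h)$, then
\[
d(g,h)\le R(|g|)+R(|h|)\le(|g|+|h|)/4.
\]
Thus $|h|\le2|g|$, and $d(g,h)\le2R(2|g|)\le\omega(|g|)$. This is (a).

If $a$ lies in the supports of $p_g$ and $p_h$, then
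\[
\mathrm{Prob}\big(a(g)=a(h)=a\big)=\Big(\sum_{a'}\max\Big\{\frac{p_g(a')}{p_g(a)},\frac{p_h(a')}{p_h(a)}\Big\}\Big)^{-1}\ge\frac{\min\{p_g(a),p_h(a)\}}{\sum_{a'}\max\{p_g(a'),p_h(a')\}} .
\]
Summing over $a$ gives $\mathrm{Prob}(a(g)\ne a(h))\le\|p_g-p_h\|_1$. Hence the proportion in (b) has expectation tending to zero.

For $g\in S_n$ with $n\ge k$, the event $gB_k\not\subset T(g)$ depends only on the clocks in $gB_{k+R(2n)}$. It is therefore independent of the corresponding event at $g'\in S_n$ for all but at most $v_{2k+\omega(n)}\le v_{2k}(n+1)$ points $g'$. The variance of the proportion is at most $v_{2k}(n+1)/s_n$, which is summable by (\ref{growth}). By Chebyshev's inequality and the Borel--Cantelli lemma, (b) holds almost surely for all $k$.
\end{proof}

\subsection{Construction of the fractal and of a measure}
Put
\[
\Delta_n(k)=\frac1{s_n}\sum_{g\in S_n}\max_{h\in gB_k}\Big(\|\mu_g-\mu_h\|_{gB_k}+|I^k_g(\mu_g)-I^k_g(\mu_h)|\Big).
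\]
Coherence and the uniform continuity of $I^k_g$ imply that $\Delta_n(k)\to0$ for each $k$. Choose $n_1<n_2<\cdots$ so that, for $n\ge n_k$,
\begin{equation}\label{slow}
v_k\le n+1,\qquad\Delta_n(k)\le\frac1k,\qquad\frac1{v_n}\sum_{g\in B_n}I^k_g(\mu_g)\ge I-\frac1k .
\end{equation}
Let $\omega(n)=k$ for $n_k\le n<n_{k+1}$, and $\omega(n)=0$ for $n<n_1$. Take the partition given by Lemma \ref{tiles}. A tile which meets $B_n$ has at most $n+1$ elements.

For each tile $T$, choose a point $g_T\in T$ and write $\mu_T=\mu_{g_T}$. Set
\[
T^\circ=\{g\in T:gB_r\subset T\},\qquad D=\bigcup_TT^\circ,
\]
where $r$ is the specification constant. By (b), $|B_n\setminus D|=o(v_n)$. Let $\PP$ be the probability measure on $\cA^D$ under which the restrictions to the sets $T^\circ$ are independent, the restriction to $T^\circ$ having the law given by $\mu_T$.

Distinct sets $T^\circ$ are more than $r$ apart. Applying specification to one tile at a time and using compactness, we see that every $y$ in the support of $\PP$ extends to a point of $X$.

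\begin{lemma}\label{averages}
For $\PP$-almost every $y$, every extension of $y$ to a point of $X$ belongs to $Y$.
\end{lemma}

\begin{proof}
The locally constant functions have a countable subset which is dense in $C(X)$, so it is enough to treat one function $f$ depending only on $x|_{B_k}$. Let
\[
S_n'=\{g\in S_n:gB_{k+r}\subset T(g)\}.
\]
By (b), $|S_n\setminus S'_n|=o(s_n)$, so we may ignore the rest of the sphere. For $g\in S_n'$ we have $gB_k\subset T(g)^\circ$. Thus $f(g^{-1}x)$ is a function of $y|_{T(g)^\circ}$ alone, with expectation $\int f\,d(g^{-1}\mu_{T(g)})$.

By (a), once $\omega(n)\ge k$, replacing each $\mu_{T(g)}$ by $\mu_g$ changes the sum of these expectations by at most $\|f\|_\infty s_n\Delta_n(\omega(n))=o(s_n)$. By independence of the tiles, the variance of $s_n^{-1}\sum_{g\in S_n'}f(g^{-1}x)$ is at most $\|f\|_\infty^2(n+1)/s_n$. This is summable, and the lemma follows.
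\end{proof}

Let $[y]_n$ be the set of elements of $\cA^D$ which agree with $y$ on $D\cap B_n$.

\begin{lemma}\label{local}
For $\PP$-almost every $y$, we have $\liminf_n-v_n^{-1}\log\PP[y]_n\ge I$.
\end{lemma}

\begin{proof}
The expectation of $-\log\PP[y]_n$ is $\sum_TH_{\mu_T}(T^\circ\cap B_n)$. Expand each term by (\ref{chain}). By (a), the term belonging to $g\in D\cap B_n$ is at least $I_g^{\omega(|g|)}(\mu_{T(g)})$. Using (\ref{slow}), the estimate $|B_n\setminus D|=o(v_n)$ and the monotonicity of $I^k_g$ in $k$, we get
\begin{align*}
\sum_TH_{\mu_T}(T^\circ\cap B_n)&\ge\sum_{g\in B_n}I_g^{\omega(|g|)}(\mu_g)-\sum_{l\le n}s_l\Delta_l(\omega(l))-o(v_n)\\
&\ge\sum_{g\in B_n}I_g^{\omega(n)}(\mu_g)-o(v_n)\ \ge\ (I-o(1))v_n .
\end{align*}

Next, $-\log\PP[y]_n$ is a sum of at most $v_n$ independent variables. Each is the information function of a random variable with at most $M=|\cA|^{n+1}$ values. Such a function exceeds $\log M+t$ with probability at most $e^{-t}$, so its second moment is at most $(\log M+2)^2$. The variance of $-v_n^{-1}\log\PP[y]_n$ is therefore $O(n^2/v_n)$, which is again summable.
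\end{proof}

Lemma \ref{averages} shows that $Y\ne\emptyset$. Let $0<\beta<I$. By the two lemmas, there are an integer $N$ and a set $K\subset\cA^D$ with $\PP(K)\ge1/2$, such that every $y\in K$ extends to a point of $Y$ and satisfies
\[
\PP[y]_n\le e^{-\beta v_n}\qquad\text{for all }n\ge N.
\]
Consider a cover of $Y$ by cylinders over balls $B_{n_i}$ with $n_i\ge N$. Restricting to $D$ and discarding the sets which miss $K$ gives a cover of $K$ by sets $[y_i]_{n_i}$ with $y_i\in K$. Hence $\sum_ie^{-\beta v_{n_i}}\ge1/2$, and $\dimH Y\ge\beta$. This proves Proposition \ref{glue}. \qed

\section{Application to hyperbolic groups}\label{sechyp}

Let $G$ be a non-elementary hyperbolic group, with any finite symmetric generating set. It is non-amenable and has property A. We shall replace the supremum in Theorem \ref{main}, which involves the asymptotic behaviour of arbitrary measures, by a maximum over a compact convex set of measures satisfying an exact invariance relation. The measures must record the direction in which the origin lies.

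Let $\Omega$ be the compact space of $1$-Lipschitz functions $b:G\to\Z$ with $b(e)=0$. The group acts on it by $(u^{-1}b)(h)=b(uh)-b(u)$. For $g\in G$, put
\[
b_g(h)=|gh|-|g|,\qquad m_n=\frac1{s_n}\sum_{g\in S_n}\delta_{b_g}.
\]
Note that $u^{-1}b_g=b_{gu}$. The next lemma uses the standard theory of geodesic automata, as in \cite{CF}.

\begin{lemma}\label{periodic}
There are $\lambda>1$ and $p\ge1$ such that, for each $j\in\Z/p\Z$, as $n\to\infty$ with $n\equiv j$, the numbers $s_n\lambda^{-n}$ converge to some $a_j>0$ and the measures $m_n$ converge to some $m^j$.
\end{lemma}

\begin{proof}
Since triangles are thin, there is an integer $\kappa$ with the following property. If $g'$ lies on a geodesic from $e$ to $g$, and $d(g',g)>R+\kappa$, then for each $u\in B_R$ a geodesic from $e$ to $gu$ has a vertex in $g'B_\kappa$. In that case
\begin{equation}\label{tail}
b_g(u)=\min_{t\in B_\kappa}\big(b_{g'}(t)+|t^{-1}g'^{-1}gu|\big)-|g'^{-1}g|\qquad(u\in B_R).
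\end{equation}

The shortlex geodesic words form a prefix-closed regular language in bijection with $G$ \cite{Ca,Ep}. Take an automaton for it. Enlarge its states so that they record the last $2\kappa+1$ letters, together with $b_{g'}|_{B_\kappa}$ for the last $2\kappa+1$ prefixes $g'$. By (\ref{tail}) with $R=\kappa$, these data can be updated when a letter is added. We obtain a finite directed graph, all of whose vertices are accessible from an initial vertex, in which the paths of length $n$ from that vertex correspond to $S_n$. By (\ref{tail}) again, for $n>R+\kappa$, the last $R+\kappa+1$ edges of the path determine $b_g|_{B_R}$.

Let $M$ be the adjacency matrix. Coornaert \cite{Co} proved that $v_n\asymp\lambda^n$ for some $\lambda>1$, so $s_n\asymp\lambda^n$ by (\ref{growth}). By accessibility, the matrices $\lambda^{-n}M^n$ are bounded. The eigenvalues of $M/\lambda$ of modulus one are therefore semisimple, and they are roots of unity by the Perron--Frobenius theorem. So $\lambda^{-n}M^n$ converges along the residue classes modulo some $p$. The number of paths of length $n$ ending with $L$ given edges is an entry of $M^{n-L}$, and both assertions follow.
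\end{proof}

The period cannot always be taken to be one. For $\Z/2\Z*\Z/3\Z$ with its usual generators, $s_{n+1}/s_n$ alternates between $4/3$ and $3/2$.

\begin{definition}
A conformal family is a family $\nu=(\nu^j)_{j\in\Z/p\Z}$ of probability measures on $\Omega\times X$, where $\nu^j$ projects to $m^j$, such that for all $u\in G$, $i\in\Z$ and $j\in\Z/p\Z$,
\begin{equation}\label{conf}
u^{-1}\big(\nu^j|_{\{b(u)=i\}}\big)=\lambda^i\,\frac{a_{j+i}}{a_j}\ \nu^{j+i}|_{\{b(u^{-1})=-i\}} .
\end{equation}
We write $\bar\nu^j$ for the projection of $\nu^j$ to $X$.
\end{definition}

The sets in (\ref{conf}) are open and closed, so the conformal families form a compact convex set. The relation arises as follows. For $\theta\in\cM(X)$, put
\begin{equation}\label{thetan}
\theta_n=\frac1{s_n}\sum_{g\in S_n}\delta_{b_g}\times g^{-1}\theta .
\end{equation}
The substitution $g\mapsto gu$ gives
\begin{equation}\label{finiteconf}
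u^{-1}\big(\theta_n|_{\{b(u)=i\}}\big)=\frac{s_{n+i}}{s_n}\ \theta_{n+i}|_{\{b(u^{-1})=-i\}} .
\end{equation}
Projecting to $\Omega$ and passing to the limit, we see that the $m^j$ satisfy the analogue of (\ref{conf}). Write $\nu^j=\int\delta_b\times\nu^j_b\,dm^j(b)$. By uniqueness of disintegration, (\ref{conf}) is equivalent to
\begin{equation}\label{equivariant}
\nu^j_b=u\,\nu^{j+b(u)}_{u^{-1}b}\qquad\text{for }m^j\text{-almost every }b\text{ and all }u .
\end{equation}

We now define entropy. For $b\in\Omega$, let
\[
\Pi(b,U)=\{h:b(h)<0\}\cup\{h:b(h)=0,\ U_h<U_e\}.
\]
For a probability measure $\rho$ on $\Omega\times X$, let
\[
\eta_k(\rho)=\E_U\,H_\rho\big(x(e)\ \big|\ b|_{B_k},\ x|_{\Pi(b,U)\cap B_k}\big),\qquad\eta(\rho)=\inf_k\eta_k(\rho).
\]
Each $\eta_k$ is continuous and concave, and $\eta_k$ is non-increasing in $k$. So $\eta$ is concave and upper semicontinuous. From the definitions,
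\begin{equation}\label{Ieta}
I^k_g(\mu)=\eta_k(\delta_{b_g}\times g^{-1}\mu).
\end{equation}
For $i\ge0$ let
\[
w_{j,i}=\frac{\lambda^{-i}a_{j-i}}{\sum_{l\ge0}\lambda^{-l}a_{j-l}},
\]
which is the limit of $s_{n-i}/v_n$ along $n\equiv j$. The entropy of a conformal family is
\[
h(\nu)=\min_{j\in\Z/p\Z}\ \sum_{i\ge0}w_{j,i}\,\eta(\nu^{j-i}).
\]
It is upper semicontinuous, and it equals $\eta(\nu^0)$ when $p=1$.

\begin{theorem}\label{hyp}
Let $G$ be a non-elementary hyperbolic group, let $X\subset\cA^G$ be a subshift with specification, and let $\cK\subset\cM(X)$ be closed and convex. Then
\[
\dimH X(\cK)=\max\{h(\nu):\nu\text{ is a conformal family and }\bar\nu^j\in\cK\text{ for all }j\},
\]
and $X(\cK)$ is empty exactly when there is no such family.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\theta$ be $\cK$-admissible. Choose a sequence of values of $N$ along which
\[
\frac1N\sum_{l=1}^N\theta_{lp+j}\to\nu^j\qquad\text{for }j=0,\dots,p-1 .
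\]
The limit is unchanged if a fixed multiple of $p$ is added to $j$. By (\ref{finiteconf}) and Lemma \ref{periodic}, $\nu$ is a conformal family. The projection of $\theta_n$ to $X$ is $\cE_n(\theta)$, and $\cK$ is closed and convex, so $\bar\nu^j\in\cK$. By (\ref{increment}), (\ref{Ieta}) and the concavity of $\eta_k$,
\begin{equation}\label{upper}
\frac{H_\theta(B_n)}{v_n}\le\sum_{i=0}^n\frac{s_{n-i}}{v_n}\,\eta_k(\theta_{n-i}).
\end{equation}
Average this over $n=lp+j$, $1\le l\le N$. The tails of the sums are uniformly small by (\ref{growth}). Concavity and continuity of $\eta_k$ give
\[
\lh(\theta)\le\sum_{i\ge0}w_{j,i}\,\eta_k(\nu^{j-i}).
\]
Letting $k\to\infty$ and minimising over $j$, we find $\lh(\theta)\le h(\nu)$. Now apply Theorem \ref{main}. The maximum is attained by compactness and semicontinuity.

\emph{Lower bound.} Let $\nu$ be a conformal family with all $\bar\nu^j\in\cK$. Let $\nu^{j,R}_b\in\cM(X)$ be the law of $x$ under $\nu^j$, conditioned on the value of $b|_{B_R}$. On cylinders of $m^j$-measure zero, use any fixed element of $\cM(X)$. By martingale convergence, $\nu^{j,R}_b\to\nu^j_b$ for $m^j$-almost every $b$. Put
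\[
D^j_{R,k}(b)=\max_{u\in B_k}\ \max_{|R'-R|\le1}\big\|\nu^{j,R}_b-u\,\nu^{j+b(u),R'}_{u^{-1}b}\big\|_{B_k}.
\]
The image under $u^{-1}$ of $m^j|_{\{b(u)=i\}}$ is absolutely continuous with respect to $m^{j+i}$. Hence (\ref{equivariant}) and bounded convergence show that
\begin{equation}\label{Dsmall}
\lim_{R\to\infty}\int D^j_{R,k}\,dm^j=0\qquad\text{for every }k .
\end{equation}

Fix $R$ and $k\le R$. The three integrands below are locally constant in $b$. So, as $n\to\infty$ with $n\equiv j$,
\begin{gather*}
\int D^j_{R,k}\,dm_n\to\int D^j_{R,k}\,dm^j,\qquad\int\nu_b^{j,R}\,dm_n(b)\to\bar\nu^j,\\
\int\eta_k(\delta_b\times\nu_b^{j,R})\,dm_n(b)\to\E_U\,H_{\nu^j}\big(x(e)\ \big|\ b|_{B_R},\ x|_{\Pi(b,U)\cap B_k}\big).
\end{gather*}
The last limit is at least $\eta_R(\nu^j)\ge\eta(\nu^j)$. Fix a metric on $\cM(X)$. Choose $n_1<n_2<\cdots$, with $n_{R+1}-n_R\to\infty$, so that for $n\ge n_R$ and all $k\le R$ the three quantities are within $1/R$ of their limits. Let $R(n)=R$ for $n_R\le n<n_{R+1}$, and $R(n)=1$ for $n<n_1$. Define
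\[
\mu_g=g\,\nu^{j,R(n)}_{b_g}\qquad\text{for }g\in S_n,\ n\equiv j .
\]

For fixed $k$ and large $n$, we have $|R(|gu|)-R(n)|\le1$ for all $g\in S_n$ and $u\in B_k$. Consequently
\[
\max_{h\in gB_k}\|\mu_g-\mu_h\|_{gB_k}\le D^j_{R(n),k}(b_g),
\]
and the family is coherent by (\ref{Dsmall}). Along $n\equiv j$ we also have, using (\ref{Ieta}),
\[
\frac1{s_n}\sum_{g\in S_n}g^{-1}\mu_g\to\bar\nu^j,\qquad\liminf_n\frac1{s_n}\sum_{g\in S_n}I^k_g(\mu_g)\ge\eta(\nu^j).
\]
The first relation shows that the set $Y$ of Proposition \ref{glue} lies in $X(\cK)$. Summing the second over the spheres in a ball gives $I\ge h(\nu)$. Thus $X(\cK)$ is non-empty and has dimension at least $h(\nu)$.
\end{proof}

\section{A Bowen formula for stationary measures of free groups}\label{secfree}

Let $G$ be a free group of rank at least two, with its standard generators, and put $q=|\Sigma|-1$. A measure $\nu\in\cM(X)$ is \emph{stationary} if $\nu=|\Sigma|^{-1}\sum_{t\in\Sigma}t\nu$.

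\begin{theorem}\label{free}
Let $X\subset\cA^G$ be a subshift with specification.
\begin{enumerate}
\item For every stationary $\nu$, the limit $h(\nu)=\lim_nH_\nu(B_n)/v_n$ exists and equals $\inf_nH_\nu(B_n)/v_n$.
\item A measure $\nu$ has a generic point if and only if it is stationary, and then
\[
\dimH\mathrm{Gen}(\nu)=h(\nu).
\]
\item For continuous $\varphi:X\to\R^d$, the set $X(\varphi,\alpha)$ is non-empty if and only if $\alpha=\int\varphi\,d\nu$ for some stationary $\nu$, and then (\ref{intro}) holds.
\end{enumerate}
\end{theorem}

No ergodicity is assumed in (2), and invariant measures are included as a special case.

\begin{proof}
Identify $\xi\in\partial G$ with its Busemann function $b_\xi\in\Omega$. Since $b_g(h)=d(g^{-1},h)-d(g^{-1},e)$, the measures $m_n$ converge to the uniform measure $m$ on $\partial G$. So we may take $p=1$ and $\lambda=q$. By (\ref{equivariant}), a conformal family is a single measure $\hat\nu=\int\delta_\xi\times\nu_\xi\,dm(\xi)$ with $\nu_{g\xi}=g\nu_\xi$ almost everywhere.

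The space $(\partial G,m)$ is the Poisson boundary of the simple random walk. By Furstenberg's correspondence (\cite{Fu}; see also \cite[\S2]{BSh}), the map $(\nu_\xi)\mapsto\nu=\int\nu_\xi\,dm(\xi)$ is a bijection from equivariant measurable maps $\partial G\to\cM(X)$, modulo null sets, onto stationary measures. In view of Theorem \ref{hyp}, all three statements will follow from
\begin{equation}\label{twosides}
\limsup_{l\to\infty}\frac{H_\nu(B_l)}{v_l}\le\eta(\hat\nu)\le\frac{H_\nu(B_n)}{v_n}\qquad\text{for all }n .
\end{equation}
We use the identity
\begin{equation}\label{radial}
\frac1{s_n}\sum_{g\in S_n}gm=m,
\end{equation}
which holds because the left side is invariant under every automorphism of the tree fixing $e$. It implies in particular that $\cE_n(\nu)=\nu$.

For the first inequality in (\ref{twosides}), let $\xi_n$ be the prefix of $\xi$ of length $n$, and put $T_n\phi(\xi)=\int\phi\,d(\xi_nm)$. By (\ref{radial}), $T_n$ is a contraction of $L^1(m)$. Also $T_n\phi\to\phi$ uniformly for continuous $\phi$. So $T_n\phi\to\phi$ in $L^1(m)$ for all integrable $\phi$. Take $\phi(\xi)=\int f\,d\nu_\xi$ with $f\in C(X)$. Then $T_n\phi(\xi)=\int f\,d(\xi_n\nu)$. Since $\xi_n^{-1}$ is uniform on $S_n$, it follows that the measures (\ref{thetan}) formed from $\theta=\nu$ converge to $\hat\nu$. By (\ref{upper}), $\limsup_l H_\nu(B_l)/v_l\le\eta_k(\hat\nu)$ for every $k$, as required.

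For the second, set $J(\xi)=\E_U\,H_{\nu_\xi}(e\mid\Pi(b_\xi,U))$, where we now condition on infinitely many coordinates. Martingale convergence gives $\int J\,dm=\eta(\hat\nu)$. Order $G$ by the values of $b_\xi$, breaking ties with $U$. Apply the chain rule on $B_n$ in this order, and enlarge each conditioning set to the set of all earlier elements of $G$. By equivariance,
\[
H_{\nu_\xi}(B_n)\ge\sum_{g\in B_n}J(g^{-1}\xi).
\]
Integrate over $\xi$. Concavity of entropy and (\ref{radial}) give $H_\nu(B_n)\ge v_n\eta(\hat\nu)$.
\end{proof}

For continuous $\psi:X\to\R$, define the pressure
\[
P(\psi)=\max\Big\{h(\nu)+\int\psi\,d\nu:\nu\text{ is stationary}\Big\}.
\]
By part (1), $h$ is concave and upper semicontinuous. Part (3) and convex duality then give $\dimH X=P(0)$ and, whenever $X(\varphi,\alpha)\neq\emptyset$,
\begin{equation}\label{legendre}
\dimH X(\varphi,\alpha)=\inf_{\beta\in\R^d}\big(P(\beta\cdot\varphi)-\beta\cdot\alpha\big).
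\end{equation}

\subsection{Invariant measures do not suffice}\label{example}
Let $X=\Sigma^G$, and think of $x(g)$ as an arrow from $g$ to $gx(g)$. Let
\[
\varphi(x)=\#\{t\in\Sigma:x(t)=t^{-1}\}
\]
count the arrows pointing to $e$. Every invariant measure $\mu$ satisfies $\int\varphi\,d\mu=\sum_t\mu\{x(e)=t^{-1}\}=1$.

For a conformal measure $\hat\nu$, let $\tau$ be the probability that the arrow at $e$ points towards $\xi$. By (\ref{conf}), for $i=\pm1$,
\[
\hat\nu\{b(t)=i,\ x(t)=t^{-1}\}=q^i\,\hat\nu\{b(t^{-1})=-i,\ x(e)=t^{-1}\}.
\]
Summing over $t$ and $i$ gives $\int\varphi\,d\nu=q\tau+(1-\tau)/q$. The entropy $\eta(\hat\nu)$ is at most the entropy of $x(e)$ given $\xi$, and hence at most that of the vector $(\tau,\frac{1-\tau}q,\dots,\frac{1-\tau}q)$. Equality holds when the arrows are independent given $\xi$, each with this law. So $X(\varphi,\alpha)$ is non-empty exactly for $\alpha\in[1/q,q]$, and
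\[
\dimH X(\varphi,\alpha)=-\tau\log\tau-(1-\tau)\log\frac{1-\tau}q,\qquad\tau=\frac{q\alpha-1}{q^2-1}.
\]

\subsection{Functions of finite range}
Let $X=\cA^G$, and suppose that $\psi$ depends only on $x|_{B_k}$, where $k\ge1$. We reduce the computation of $P(\psi)$ to a finite nonlinear eigenvalue problem. Operators of a similar kind appear in \cite{BLW} and, for multiple ergodic averages, in \cite{FSW}.

Put $L=2k$. For $t\in\Sigma$, let $C^l_t$ be the set of reduced words of length at most $l$ which do not begin with $t^{-1}$. A \emph{state} is a pair $z=(t,w)$ with $w\in\cA^{C_t^{L-1}}$. An extension $\bar w\in\cA^{C_t^L}$ of $w$ has $q$ \emph{children}, namely the states $(t',\bar w(t'\,\cdot))$ with $t'\ne t^{-1}$. Let $\tilde\psi(\bar w)$ be the mean of $\psi(u^{-1}\bar w)$ over the $q^k$ words $u\in C^L_t$ of length $k$. This makes sense because $uB_k\subset C^L_t$. For a real function $V$ on the states, let $\tilde V(\bar w)$ be its mean over the children of $\bar w$, and define
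\[
(\cL V)(z)=q^{-L}\log\sum_{\bar w}\exp\big(q^L(\tilde\psi(\bar w)+\tilde V(\bar w))\big),
\]
where the sum is over the extensions of $w$.

\begin{proposition}
There is exactly one real number $\Lambda$ for which $\cL V=V+\Lambda$ has a solution, and $\Lambda=P(\psi)$. The pressure is real analytic on the space of functions of $x|_{B_k}$.
\end{proposition}

\begin{proof}
The map $\cL$ is monotone and commutes with the addition of constants. Its Jacobian $Q$ is a stochastic matrix. We have $Q(z,z')>0$ exactly when $z'$ is a child of some extension of $z$, and this is also the condition for $(\cL V)(z)$ to tend to infinity with $V(z')$. The resulting directed graph is primitive: after $L$ steps the pattern can be chosen freely, and the non-backtracking graph on $\Sigma$ is primitive. Gaubert and Gunawardena \cite{GG} proved that a monotone, additively homogeneous map of $\R^N$ for which this graph is strongly connected has an additive eigenvector. So a solution $(V,\Lambda)$ exists. We show that every solution has $\Lambda=P(\psi)$.

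Given $x\in X$, a vertex $g\ne e$ with last letter $t$ has the state $(t,x(g\,\cdot)|_{C_t^{L-1}})$. For $\theta\in\cM(X)$, let $V_n$ be the expected mean of $V$ over the states on $S_n$, and let $\psi_n=\int\psi\,d\cE_n(\theta)$. Every probability vector $\pi$ on the extensions of $z$ satisfies
\begin{equation}\label{gibbs}
q^{-L}H(\pi)+\int(\tilde\psi+\tilde V)\,d\pi\le(\cL V)(z)=V(z)+\Lambda,
\end{equation}
with equality for the vector $\pi_z$ proportional to $\exp(q^L(\tilde\psi+\tilde V))$. The sets $g(C_t^L\setminus C_t^{L-1})$, for $g\in S_n$, partition $S_{n+L}$. Averaging (\ref{gibbs}) over $S_n$ and using subadditivity of conditional entropy, we obtain for $n\ge1$
\begin{equation}\label{bellman}
\frac{H_\theta(B_{n+L})-H_\theta(B_{n+L-1})}{s_{n+L}}+\psi_{n+k}+V_{n+1}\le V_n+\Lambda .
\end{equation}
If $\theta$ is stationary, the first term tends to $h(\theta)$ and the second equals $\int\psi\,d\theta$. Averaging over $n$ gives $P(\psi)\le\Lambda$.

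Conversely, fix a pattern on $B_L$. Build $\theta$ one sphere at a time, extending the state $z$ at each vertex independently with law $\pi_z$. Then (\ref{bellman}) is an equality. The expected distribution of states on $S_n$ evolves by the primitive matrix $Q$, so it converges. Hence $V_n$ converges, $\psi_n$ converges to some $\alpha$, and $\lh(\theta)=\Lambda-\alpha$. Theorem \ref{main} gives $\dimH X(\psi,\alpha)\ge\Lambda-\alpha$, and Theorem \ref{free} then gives $P(\psi)\ge\Lambda$.

Finally, normalise $V$ to vanish at one state. The derivative of $(V,\Lambda)\mapsto\cL V-V-\Lambda$ is $(V',\Lambda')\mapsto(Q-\mathrm{Id})V'-\Lambda'$. It is invertible because $Q$ is an irreducible stochastic matrix. Analyticity follows from the implicit function theorem.
\end{proof}

Together with (\ref{legendre}), this determines the dimension spectrum of every function of finite range on the full shift over a free group.

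\end{document}
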